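# Sums of componentwise linear ideals and the exact range of linear quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the three main theorems of Dao and Suresh-Babu on building componentwise linear ideals from sums. Their construction is extended to arbitrary homogeneous ideals, without their support hypothesis and with a formula for all Betti numbers. Their two-variable criterion for a sum to be componentwise linear is extended to any number of variables. We also determine exactly how far their theorem on linear quotients extends. Over any field, all componentwise linear monomial ideals in $n$ variables have linear quotients if and only if $n\le3$. All monomial ideals with a linear resolution have linear quotients if and only if $n\le4$. This settles a question of Đào and Suresh-Babu and gives a negative answer to a question of Soleyman Jahan and Zheng.

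## 1. Introduction

Let $S$ be a standard graded polynomial ring in $n$ variables over a field $k$, with homogeneous maximal ideal $\mathfrak m$. All ideals are homogeneous. Write $I_{\langle d\rangle}$ for the ideal generated by the forms of degree $d$ in $I$. The ideal $I$ is *componentwise linear* if every $I_{\langle d\rangle}$ has a linear resolution.

A monomial ideal has *linear quotients* if its set $G(I)$ of minimal monomial generators has an ordering $g_1,g_2,\dots$ such that each $(g_1,\dots,g_{j-1}):g_j$ is generated by variables. Such an ordering is called *admissible*. The ideal has *componentwise linear quotients* if every $I_{\langle d\rangle}$ has linear quotients.

### Previous results

A set $\mathcal L$ of monomials is *full* if it is closed under least common multiples and, whenever $f\mid g$ in $\mathcal L$, one can pass from $f$ to $g$ inside $\mathcal L$ by multiplying by one variable at a time. Dao and Suresh-Babu [DS] proved the following, where $o$ denotes initial degree.

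* **(DS1)** Let $\mathcal L$ be a full set of non-unit squarefree monomials. For $f\in\mathcal L$, let $I_f$ be a componentwise linear monomial ideal whose generators involve only variables dividing $f$. Assume $I_f\subseteq\mathfrak mI_{zf}$ whenever $z$ is a variable with $zf\in\mathcal L$. Then $\sum fI_f$ is componentwise linear.
* **(DS2)** Let $I,J\subseteq k[x,y]$ be componentwise linear, and put $\delta=o(I\cap J)-\max\{o(I),o(J)\}$. Then $I+J$ is componentwise linear if and only if either $\delta=0$, or $\delta=1$ and $(I+J):\mathfrak m\ne (I:\mathfrak m)+(J:\mathfrak m)$.
* **(DS3)** Every componentwise linear monomial ideal in $k[x,y]$ has an admissible order with nondecreasing degrees.

Đào and Suresh-Babu [ĐS] later proved that monomial ideals in three variables with a linear resolution have linear quotients; they also report an independent proof by others. They left four and five variables open. Reisner's ideal is a counterexample in six variables when $\operatorname{char}k\neq2$.

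Soleyman Jahan and Zheng [SZ] proved that linear quotients imply componentwise linear quotients, and asked whether the converse holds. It holds for componentwise polymatroidal ideals [F]. Mittal and Saloni [MS] recently proved it for squarefree ideals whose generators have pairwise distinct degrees.

### New results

Put $\mathsf P^S_M=\sum\beta^S_{i,j}(M)\xi^i\eta^j$.

**Theorem A.** *Let $f_1,\dots,f_r$ be nonzero forms such that each $P_j=(f_1,\dots,f_{j-1}):f_j$ is generated by linear forms, with $P_1=0$. The $f_j$ need not be minimal generators. Let $I_1,\dots,I_r$ be any homogeneous ideals, and let $\bar I_j$ be the image of $I_j$ in the polynomial ring $S/P_j$. Put $K_j=\sum_{i\le j}f_iI_i$ and assume*
$$f_j(I_j\cap P_j)\subseteq\mathfrak mK_{j-1}\quad\text{for all }j.\tag{$*$}$$

1. *If all $\bar I_j$ are componentwise linear, then so are all $K_j$, and*
$$\mathsf P^S_{K_r}=\sum_j\eta^{\deg f_j}(1+\xi\eta)^{\operatorname{ht}P_j}\,\mathsf P^{S/P_j}_{\bar I_j}.$$

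*Suppose in addition that each $P_j$ is generated by variables, and $I_j$ by polynomials in the other variables.*

2. *All $K_j$ are componentwise linear if and only if all $I_j$ are.*
3. *If the $f_j$ are monomials and the $I_j$ are monomial ideals with linear quotients, then $K_r$ has linear quotients.*

Theorem A contains (DS1), with the squarefree and monomial-ideal hypotheses removed (Corollary 3.1). We also show that fullness is necessary in (DS1) (Proposition 3.2).

For the next result, let $k$ be infinite and let $z_1,\dots,z_n$ be general linear forms. Put $S_r=S/(z_{r+1},\dots,z_n)$. Let $\mu$ denote the minimal number of generators.

**Theorem B.** *Let $I,J\subseteq\mathfrak m$ be componentwise linear. Put*
$$Q_r=IS_r\cap JS_r,\qquad \tau_r=\dim_k\operatorname{soc}(S_r/Q_r),\qquad \delta_r=\dim_k(Q_{r-1}/Q_rS_{r-1}).$$
*Then*
$$\mu(I)+\mu(J)-\mu(I+J)\ge\sum_{r=1}^n(\tau_r-\delta_r),$$
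*with equality if and only if $I+J$ is componentwise linear.*

For $n=2$ this is (DS2). It is a short deduction from a theorem of Harima and Watanabe [HW]. Most of our work goes into the following sharp form of (DS3).

**Theorem C.** *Let $k$ be any field.*

1. *Every componentwise linear monomial ideal of $S$ has linear quotients if and only if $n\le3$.*
2. *Every monomial ideal of $S$ with componentwise linear quotients has linear quotients if and only if $n\le3$.*
3. *Every monomial ideal of $S$ with a linear resolution has linear quotients if and only if $n\le4$.*

Part (2) answers the question of [SZ], and part (3) settles both cases left open in [ĐS]. The counterexamples are explicit and are verified by hand.

## 2. Standard facts

We set $\operatorname{reg}0=-\infty$ and regard the zero ideal as generated by variables. A module is *$d$-linear* if it is generated in degree $d$ and has regularity at most $d$. An exact sequence $0\to M\to N\to Q\to0$ gives
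$$\operatorname{reg}N\le\max\{\operatorname{reg}M,\operatorname{reg}Q\},\qquad \operatorname{reg}Q\le\max\{\operatorname{reg}N,\operatorname{reg}M-1\}.$$

Let $L_{\le d}$ be the ideal generated by the forms of degree at most $d$ in $L$. The module $L_{\le d}/L_{\langle d\rangle}$ has finite length and lies in degrees below $d$. This gives the first of two facts that we use repeatedly.

**(F1)** $L_{\langle d\rangle}$ is $d$-linear if and only if $\operatorname{reg}L_{\le d}\le d$.

**(F2)** $(L+(g))/L\cong (S/(L:g))(-\deg g)$. This module has regularity $\deg g$ if $L:g$ is generated by variables.

Two monomials of degree $d$ are *adjacent* if their least common multiple has degree $d+1$.

## 3. Proof of Theorem A

Like [DS] and [N], we follow componentwise linearity along short exact sequences.

Fix $d$. Put $e_j=\deg f_j$, $I'_j=(I_j)_{\le d-e_j}$ and $K'_j=(K_j)_{\le d}$. Then $K'_j=K'_{j-1}+f_jI'_j$, and the image of $I_j'$ in $S/P_j$ is $\bar I'_j=(\bar I_j)_{\le d-e_j}$. Since $K_{j-1}\subseteq(f_1,\dots,f_{j-1})$,
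$$K'_{j-1}\cap f_jI'_j\subseteq f_j(I'_j\cap P_j).$$
Every form of degree at most $d+1$ in $\mathfrak mK_{j-1}$ lies in $K'_{j-1}$. So $(*)$ gives the reverse inclusion, provided that
$$I'_j\cap P_j\text{ is generated in degrees at most }d-e_j+1.\tag{3.1}$$
In that case we have an exact sequence
$$0\to K'_{j-1}\to K'_j\to\bar I'_j(-e_j)\to0.\tag{3.2}$$
The untruncated sequence
$$0\to K_{j-1}\to K_j\to\bar I_j(-e_j)\to0\tag{3.3}$$
is exact by $(*)$ alone.

**(1)** By (F1), $\operatorname{reg}\bar I'_j\le d-e_j$, and this regularity is the same over $S$ and over $S/P_j$. The exact sequence
$$\operatorname{Tor}^S_1(\bar I'_j,k)\to(I'_j\cap P_j)\otimes k\to I'_j\otimes k$$
proves (3.1). By (3.2) and induction, $\operatorname{reg}K'_j\le d$. As $d$ is arbitrary, $K_j$ is componentwise linear.

Every class in $\operatorname{Tor}^S_{i+1}(\bar I_j(-e_j),k)_{i+1+d}$ comes from $\bar I_j'(-e_j)$, because $(\bar I_j/\bar I'_j)(-e_j)$ is generated in degrees above $d$. By naturality, its image under the connecting map of (3.3) comes from $\operatorname{Tor}^S_i(K'_{j-1},k)_{i+1+d}=0$. So Betti numbers add in (3.3). Finally, every finitely generated graded $S/P_j$-module $M$ satisfies $\mathsf P^S_M=(1+\xi\eta)^{\operatorname{ht}P_j}\mathsf P_M^{S/P_j}$, as one sees by tensoring with the Koszul complex on $P_j$.

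**(2)** Now $I'_j\cap P_j=P_jI'_j$, so (3.1) always holds. Also $\operatorname{reg}I_j'=\operatorname{reg}\bar I'_j$. Both implications follow from (3.2) and (F1).

**(3)** For $j=1,\dots,r$ in turn, list $f_jg_1,f_jg_2,\dots$, where $g_1,g_2,\dots$ is an admissible order for $I_j$. By (3.3), the colon ideal at $f_jg_l$ is
$$(P_j+(g_1,\dots,g_{l-1})):g_l=P_j+((g_1,\dots,g_{l-1}):g_l),$$
which is generated by variables. Each $I_j$ is componentwise linear [SZ], so the formula in (1) shows that the list is a minimal generating set. ∎

**Corollary 3.1.** *Let $\mathcal L$ be a finite full set of monomials, not necessarily squarefree. Let $Z_f$ be the set of variables $z$ with $zf\in\mathcal L$. Let the $I_f$ be componentwise linear homogeneous ideals, generated by polynomials in the variables outside $Z_f$, with $I_f\subseteq\mathfrak mI_{zf}$ for $z\in Z_f$. Then $K=\sum fI_f$ is componentwise linear, and*
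$$\beta_{i,j}(K)=\sum_{f\in\mathcal L}\sum_{l\ge0}\binom{|Z_f|}{l}\beta_{i-l,\,j-l-\deg f}(I_f).$$
*If all $I_f$ are monomial ideals with linear quotients, then so is $K$.*

*Proof.* Order $\mathcal L$ by nonincreasing degree. If $g$ precedes $f$, then $\operatorname{lcm}(f,g)\ne f$, so by fullness some $z\in Z_f$ divides $\operatorname{lcm}(f,g)/f$. Hence the colon ideal at $f$ is $(Z_f)$. Condition $(*)$ holds because
$$f(I_f\cap(Z_f))=\sum_{z\in Z_f}zfI_f\subseteq\mathfrak m\sum_{z\in Z_f}zfI_{zf}.\qquad∎$$

When $\mathcal L$ is squarefree, no variable of $Z_f$ divides $f$. So the corollary contains (DS1).

**Proposition 3.2.** *If a set $\mathcal L$ of non-unit squarefree monomials is not full, then some family $(I_h)$ satisfies the other hypotheses of (DS1) but not its conclusion.*

*Proof.* There are $f,g\in\mathcal L$ with $g\nmid f$ such that no variable $z\mid g$ has $zf\in\mathcal L$. Otherwise we could always walk from $f$ to $\operatorname{lcm}(f,g)$ inside $\mathcal L$.

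Let $\mathfrak m_h$ be generated by the variables dividing $h$, and put $d=2n$. Set
$$I_f=f\mathfrak m_f^{d-2\deg f}+\mathfrak m_f^{d+1-\deg f}.$$
For $h\ne f$, set $I_h=\mathfrak m_h^{d-\deg h}$ if $f\mid h$ or $g\mid h$, and $I_h=\mathfrak m_h^{d+1-\deg h}$ otherwise. These ideals are componentwise linear and satisfy $I_h\subseteq\mathfrak mI_{zh}$.

Consider the monomials of degree $d$ in $\sum hI_h$. Their supports lie in $\mathcal L$, and both $f$ and $g$ occur. Those with support $f$ are divisible by $f^2$, so their neighbours have support $f$ or $zf$. Hence no path of adjacent generators in the variables of $fg$ joins support $f$ to support $g$. But in a linearly presented monomial ideal, any two generators are joined by a path of generators dividing their least common multiple [BHZ]. ∎

## 4. Proof of Theorem B

For $L\subseteq\mathfrak m$, put $L_r=LS_r$ and $\alpha_r(L)=\dim_k (L_r:z_r)/L_r$. These are the generic annihilator numbers of [CHH], and they are finite. There is an exact sequence
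$$0\to\frac{L_r:z_r}{\mathfrak mL_r:z_r}\xrightarrow{\ z_r\ }\frac{L_r}{\mathfrak mL_r}\to\frac{L_{r-1}}{\mathfrak mL_{r-1}}\to0.$$
Summing dimensions over $r$ gives
$$\sum_r\alpha_r(L)-\mu(L)=\sum_r\dim_k\frac{\mathfrak mL_r:z_r}{L_r}\ge0.\tag{4.1}$$
Vanishing of the right side means that $L$ is completely $\mathfrak m$-full. By [HW, Theorem 1.1], this is equivalent to componentwise linearity.

In particular $\mathfrak mI_r:z_r=I_r$. If $z_ra\in I_r$, then $z_r\mathfrak ma\subseteq\mathfrak mI_r$, so $\mathfrak ma\subseteq I_r$. Thus $I_r:z_r=I_r:\mathfrak m$. The same holds for $J_r$, and therefore for $Q_r$.

Apply the snake lemma to multiplication by $z_r$ on
$$0\to S_r/Q_r\to S_r/I_r\oplus S_r/J_r\to S_r/(I_r+J_r)\to0.$$
This gives an exact sequence
$$0\to\operatorname{soc}\frac{S_r}{Q_r}\to\frac{I_r:z_r}{I_r}\oplus\frac{J_r:z_r}{J_r}\to\frac{(I_r+J_r):z_r}{I_r+J_r}\to\frac{Q_{r-1}}{Q_rS_{r-1}}\to0.\tag{4.2}$$
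Hence $\alpha_r(I+J)=\alpha_r(I)+\alpha_r(J)-\tau_r+\delta_r$. Sum over $r$ and apply (4.1) to $I$, $J$ and $I+J$. ∎

To recover (DS2), let $n=2$ and $I,J\neq0$. Then $\tau_1=1$, $\delta_1=0$ and $\delta_2=\delta$. Since $\dim_k\operatorname{soc}(S/L)=\mu(L)-1$ for every nonzero proper ideal $L$, the equality in Theorem B reads
$$\delta=\dim_k\frac{(I+J):\mathfrak m}{(I:\mathfrak m)+(J:\mathfrak m)}.$$
By (4.2), the space on the right embeds in the socle of a cyclic $k[z_1]$-module of length $\delta$. Its dimension is therefore at most $\min\{1,\delta\}$, which gives (DS2).

## 5. The positive parts of Theorem C

The key is to work with quotients of monomial ideals.

**Theorem 5.1.** *Let $A\subseteq B$ be monomial ideals of $k[x,y,z]$ such that $M=B/A$ is $d$-linear. Then the monomials of degree $d$ in $B\setminus A$ can be ordered $u_1,\dots,u_r$ so that each $(A+(u_1,\dots,u_{l-1})):u_l$ is generated by variables.*

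*Proof.* Assume $M\neq0$. It suffices to find one monomial $u\in B\setminus A$ of degree $d$ with $A:u$ generated by variables. Indeed, $B/(A+(u))$ is then $d$-linear by (F2), and we can induct on $r$.

Every associated prime of $M$ is generated by variables and is the annihilator of a monomial. Since $\operatorname{reg}M\le d$,
$$H^0_{\mathfrak m}(M)_{>d}=0,\qquad H^1_{\mathfrak m}(M)_{\ge d}=0.$$

*Case 1: $H^0_{\mathfrak m}(M)\ne0$.* A nonzero monomial $u$ in the socle has degree $d$, and $A:u=\mathfrak m$.

*Case 2: $H^0_{\mathfrak m}(M)=0$, and $M$ has an associated prime of height two, say $(y,z)$.* Choose a monomial $u\in B$ of least degree with $A:u=(y,z)$. Suppose $\deg u>d$. Then
$$(u/x,0,0)\in M_x\oplus M_y\oplus M_z$$
is a Čech cocycle of degree at least $d$. It is therefore the image of a multihomogeneous element $u'\in M$.

The elements $xu'-u$, $yu'$ and $zu'$ vanish in all three localizations, so they lie in $H^0_{\mathfrak m}(M)=0$. Thus $u'$ is the class of a monomial of smaller degree with annihilator $(y,z)$. This contradiction shows that $\deg u=d$.

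*Case 3: all associated primes of $M$ have height at most one.* If $A=0$, any generator works. Suppose $A\neq0$, and let $U$ be the ideal generated by the monomials of degree $d$ in $B\setminus A$.

Some variable multiplies one of these monomials into $A$. Otherwise the surjection $U\to M$ would be bijective in degrees $d$ and $d+1$, and hence an isomorphism because $M$ is linearly presented. That is impossible, since $AM=0$ and $U$ is torsion-free.

Say $xu\in A$, where $u\in G(U)$. The module $S/(A:u)$ embeds in $M$, so its associated primes contain $x$ and have height at most one. Hence $A:u=(x)$. ∎

**Corollary 5.2.** *Let $I$ be a componentwise linear monomial ideal in at most three variables. Then $I$ has an admissible order with nondecreasing degrees. Moreover, any admissible sequence consisting of all generators of degree below $d$ and some generators of degree $d$ extends to an admissible order of $G(I)$.*

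*Proof.* After adjoining variables, assume $n=3$. Let $A$ be generated by the given sequence, which may be empty. Then $\operatorname{reg}A\le d$ by (F2), so $I_{\le d}/A$ is $d$-linear by (F1). Apply Theorem 5.1 and pass to the next degree. ∎

**Corollary 5.3.** *Every $d$-linear monomial ideal $I$ in at most four variables has linear quotients.*

*Proof.* We order the generators by their degree in one variable, as [ĐS] do in three variables. Compare also Chillingworth's sweep of convex $3$-balls [C].

Let $R=k[x,y,z]$ and write $I=\bigoplus_jw^jI_j\subseteq R[w]$, where $0=I_{-1}\subseteq I_0\subseteq I_1\subseteq\cdots$ are monomial ideals of $R$. Let $I^{[j]}$ be generated by the elements of $G(I)$ of $w$-degree at most $j$.

By the restriction lemma [HHZ, Lemma 4.4], the summands of $w$-degree at most $j$ in the minimal multigraded resolution of $I$ resolve $I^{[j]}$. So each $I^{[j]}$ is $d$-linear, and hence so is
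$$I^{[j]}/I^{[j-1]}\cong w^j\,(I_j/I_{j-1})\otimes_kk[w].$$
Thus $I_j/I_{j-1}$ is $(d-j)$-linear over $R$.

Order its generators $u_1,u_2,\dots$ by Theorem 5.1. The monomials $w^ju_l$ are the generators of $I$ of $w$-degree $j$, and
$$\bigl(I^{[j-1]}+w^j(u_1,\dots,u_{l-1})\bigr):w^ju_l=\bigl((I_{j-1}+(u_1,\dots,u_{l-1})):u_l\bigr)R[w].$$
Concatenating these lists for $j=0,1,\dots$ gives an admissible order. ∎

Componentwise linear quotients imply componentwise linearity. So the two corollaries prove all the "if" statements of Theorem C.

## 6. A counterexample in four variables

Work in $k[y_1,y_2,y_3,y_4]$, with indices modulo $4$. *Rotation* means the substitution $y_i\mapsto y_{i+1}$. Fix $s\ge2$ and put
$$\pi=y_1y_2y_3y_4,\qquad h_i=y_{i-2}y_{i-1}y_i^{s+1},\qquad u_i=y_{i-1}^{s-1}y_i^{s+1}.$$
Define three rotation-invariant ideals:
$$A'=(\pi,h_1,h_2,h_3,h_4),\qquad A=\bigcap_i(y_i^{s+1},y_{i+1}),\qquad B=\sum_i\bigl(y_i^s(y_{i-1},y_{i+1})^s+(u_i)\bigr).$$
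Then $A'\subseteq A$, and $B$ is generated in degree $2s$. The generators of $B$ not involving $y_4$ are
$$u_2,\quad u_3,\quad v_j=y_1^{s-j}y_2^sy_3^j\quad(0\le j\le s).\tag{6.1}$$
From the components $(y_3^{s+1},y_4)$ and $(y_4^{s+1},y_1)$ of $A$ we see that
$$\text{every monomial of }A\text{ not involving }y_4\text{ is divisible by }y_1y_3^{s+1}.\tag{6.2}$$

**Lemma 6.1.**

1. *$\operatorname{reg}A'\le s+3$ and $\operatorname{reg}(A'+B)\le2s$.*
2. *$A\cap B=A'\cap B$, and $B/(A\cap B)$ is $2s$-linear.*

*Proof.* (1) In the order $\pi,h_1,\dots,h_4$, the colon ideal at $h_i$ is $(y_{i+1})$. So $\operatorname{reg}A'\le s+3$.

To build $A'+B$, start with $(\pi)$ and go through the rows of the following table. In each row, adjoin the stated monomials and all their rotations before passing to the next row.

| Monomial | Colon ideal of the preceding monomials |
|---|---|
| $v_1$ | $(y_4)$ |
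| $v_2,\dots,v_{s-1}$, in this order | $(y_1,y_4)$ |
| $v_0=y_1^sy_2^s$ | $(y_3,y_4)$ |
| $u_2=y_1^{s-1}y_2^{s+1}$ | $(y_1,y_3)$ |
| $h_3=y_1y_2y_3^{s+1}$ | $(y_2^{s-2},y_4)$ |

In rows 1, 2 and 5, the generator $\pi$ contributes $y_4$. So only preceding monomials from (6.1) matter, and these give the stated ideals. In row 5 the generator $y_2^{s-2}$ comes from $u_3$.

In row 3, the monomials $v_1$ and $y_1^sy_2^{s-1}y_4$ contribute $y_3$ and $y_4$. Every preceding monomial involves one of these two variables.

In row 4, the monomials $v_0$ and $v_1$ contribute $y_1$ and $y_3$. Every preceding monomial not involving $y_3$ is divisible by $y_1^s$.

By (F2), the successive quotients in the first four rows have regularity $2s$. Those in the last row vanish if $s=2$, and otherwise have regularity $(s+3)+(s-3)=2s$. Since $\deg\pi\le2s$, this proves (1).

(2) Take a monomial of $A\cap B$ not divisible by $\pi$. After rotation it does not involve $y_4$. By (6.1) and (6.2) it is divisible by $y_2$ and by $y_1y_3^{s+1}$, hence by $h_3$. Thus $A\cap B=A'\cap B$. Consequently $B/(A\cap B)\cong(A'+B)/A'$, which has regularity at most $\max\{2s,s+2\}=2s$. ∎

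**Theorem 6.2.** *Let $s=4$. The ideal*
$$I=A'+B=(y_1y_2y_3y_4)+\sum_{i\in\mathbb Z/4}\Bigl((y_{i-2}y_{i-1}y_i^5,\ y_{i-1}^3y_i^5)+y_i^4(y_{i-1},y_{i+1})^4\Bigr)$$
*is componentwise linear and has componentwise linear quotients, but it does not have linear quotients.*

*Proof.* The nonzero ideals $I_{\le d}$ are $(\pi)$ for $4\le d\le6$, the ideal $A'$ for $d=7$, and $I$ for $d\ge8$. By Lemma 6.1 and (F1), $I$ is componentwise linear. By Corollary 5.3, it has componentwise linear quotients.

An ideal with linear quotients has an admissible order with nondecreasing degrees [SZ, Lemma 2.1]. If $I$ had one, then $A':g$ would be generated by variables for the first generator $g$ of degree $8$. Up to rotation, $g$ is one of $u_2,v_1,v_2,v_3,v_4$. But
$$A':u_2=(y_4,y_3^5),\qquad A':v_j=(y_4,y_3^{5-j})\quad(j=1,2,3),$$
$$A':v_4=(y_1y_3,\ y_1y_4,\ y_4^5).$$
These ideals are all proper, so all five monomials are minimal generators of $I$. None of the ideals is generated by variables. ∎

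The example persists after adjoining a variable $w$. Only the property of componentwise linear quotients needs comment. In degree $d$, list $G(I_{\langle d\rangle})$ in an admissible order, followed by the other generators in nondecreasing $w$-degree. Each new colon ideal is generated by all the old variables. Iterating completes the proof of Theorem C(1) and C(2).

## 7. A counterexample in five variables

We modify the module of Lemma 6.1 and then combine five copies of it, so that each copy is obstructed by the others.

### The building block

Take $s=2$, so that $u_i=y_{i-1}y_i^3$. Extend $A'$, $A$ and $B$ to $k[y_1,\dots,y_4,w]$. Put
$$p=y_1^3y_3^3,\qquad q_2=y_1^2y_2y_3^3,\qquad q_1=wy_1y_2y_3^3=wh_3,$$
$$D=w^2B+(p,q_2,q_1),\qquad E=(\pi,\ h_1,\ h_2,\ h_4,\ y_1^4y_3^3,\ y_2^3y_4^3).$$
The generators of $D$ have degree $6$, and all their exponents are at most $3$. The only generator of $E$ not involving $y_4$ is $y_1^4y_3^3$.

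**Lemma 7.1.** *The module $(D+E)/E$ is $6$-linear.*

*Proof.* Adjoin $p,q_2,q_1$ to $E$ in this order, and call the result $E'$. Each of the three colon ideals is $(y_1,y_4)$. Indeed, $y_4$ comes from $h_1$ at the first step and from $\pi$ at the other two. The generators not involving $y_4$ contribute exactly $(y_1)$. So $E'/E$ is $6$-linear.

We have $w^2A'\subseteq E'\subseteq A$. By Lemma 6.1(2), it follows that $E'\cap w^2B=w^2(A\cap B)$. Hence $(D+E)/E'\cong(B/(A\cap B))(-2)$ is also $6$-linear. ∎

Call $(X,y,g)$ a *bottleneck* if $y$ is a variable, $X\subseteq G(D)$ consists of monomials not involving $y$, $g\in G(D)\setminus X$, and the following holds:

> For every $f\in X$ and every variable $z\ne y$, we have $zf\notin E$, and every element of $G(D)$ dividing $zf$ lies in $X\cup\{g\}$.

Put
$$X_i=\{w^2u_i\}\cup G\bigl(w^2y_i^2(y_{i-1},y_{i+1})^2\bigr),\qquad X_*=X_2\cup\{w^2u_3,q_1,q_2\}.$$

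**Lemma 7.2.** *The triples $(X_i,\ y_{i+2},\ w^2u_{i+1})$ for $i\in\mathbb Z/4$, and the triple $(X_*,y_4,p)$, are bottlenecks.*

*Proof.* We have
$$X_2=w^2\{y_1y_2^3,\ y_1^2y_2^2,\ y_1y_2^2y_3,\ y_2^2y_3^2\}.$$
For $f\in X_2$ and $z\neq y_4$, the monomial $zf$ is divisible neither by $y_4$ nor by $y_1y_3^3$. So $zf\notin A$ by (6.2). By (6.1), its divisors in $w^2G(B)$ lie in $X_2\cup\{w^2u_3\}$. Both statements can be rotated, since $A$ and $B$ are rotation-invariant. As $A$ contains $E$, $p$, $q_1$ and $q_2$, this proves the first assertion.

The set $X_*\cup\{p\}$ consists of all elements of $G(D)$ not involving $y_4$. For $f\in X_*$ and $z\ne y_4$, the monomial $zf$ does not involve $y_4$ and has $y_1$-degree at most $3$. So $zf\notin E$. ∎

### The ideal

Let $S=k[x_0,\dots,x_4]$, with indices modulo $5$. For $a\in\mathbb Z/5$, let $D_a$ and $E_a$ be the images of $D$ and $E$ under
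$$\varphi_a:(w,y_1,y_2,y_3,y_4)\mapsto(x_a,\ x_{a+1},\ x_{a+3},\ x_{a+2},\ x_{a+4}).$$
Put
$$c_a=x_a^{16}x_{a+1}^{12}x_{a+2}^8x_{a+4}^4,\qquad t_a=x_a^{34}c_a,$$
$$C=\sum_ac_aE_a,\qquad K=C+\sum_at_aD_a.$$
Note that $\deg t_a=74$.

**Theorem 7.3.** *Over every field, $J=K_{\langle80\rangle}$ has a linear resolution but does not have linear quotients.*

*Proof.* **Step 1: $J$ has a linear resolution.** The exponent vectors of the $c_a$ are as follows.

| | $x_0$ | $x_1$ | $x_2$ | $x_3$ | $x_4$ |
|---|---|---|---|---|---|
| $c_0$ | 16 | 12 | 8 | 0 | 4 |
| $c_1$ | 4 | 16 | 12 | 8 | 0 |
| $c_2$ | 0 | 4 | 16 | 12 | 8 |
| $c_3$ | 8 | 0 | 4 | 16 | 12 |
| $c_4$ | 12 | 8 | 0 | 4 | 16 |

The monomial $\operatorname{lcm}(c_b,t_0)/t_0$ is divisible by $x_1^4x_2^4=\varphi_0(y_1^4y_3^4)$ if $b=1$. It is divisible by $x_3^4x_4^4=\varphi_0(y_2^4y_4^4)$ if $b=2,3,4$. In each case it lies in $E_0$. Also $(t_0)\cap c_0E_0=t_0E_0$, because the generators of $E_0$ do not involve $x_0$. By cyclic symmetry,
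$$(t_a)\cap\Bigl(C+\sum_{b\ne a}t_bD_b\Bigr)=t_aE_a\subseteq C.\tag{7.1}$$
Therefore
$$K/C\cong\bigoplus_a\bigl((D_a+E_a)/E_a\bigr)(-74),$$
which is $80$-linear by Lemma 7.1.

All exponents in the generators of $C$ are at most $16$, so the Taylor resolution gives $\operatorname{reg}C\le80$. Hence $\operatorname{reg}K\le80$, and $J$ is $80$-linear by (F1).

**Step 2: a consequence of linear quotients.** Suppose $G(J)$ has an admissible order. Fix an initial segment of the order, a variable $y$ and an integer $e$. We claim that the set $H$ of monomials in this segment of $y$-degree at most $e$ is connected under adjacency.

Indeed, let $f'$ precede $f$, with both in $H$. By admissibility, there are a variable $z$ dividing $\operatorname{lcm}(f,f')/f$ and a generator $f''$ preceding $f$ such that $f''\mid zf$. Then $f''$ is adjacent to $f$. It lies in $H$ because it divides $\operatorname{lcm}(f,f')$. So every element of $H$ except the first has an earlier neighbour in $H$, proving the claim.

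**Step 3: the contradiction.** Consider the five disjoint sets
$$W_a=t_a\varphi_a\{w^2u_1,\ w^2u_2,\ w^2u_3,\ w^2u_4,\ p\}\subseteq G(J),$$
and let $W$ be their union. By cyclic symmetry, we may assume that the last element of $W$ in the admissible order lies in $W_0$. We suppress $\varphi_0$ and write this element as $t_0g$.

Lemma 7.2 provides a bottleneck $(X,y,g)$. Let $H$ be the set of generators of $J$ that strictly precede $t_0g$ and have $y$-degree at most $\deg_yt_0$. We show that $H$ is disconnected.

*The set $H$ meets $t_0X$.* This is because $X$ contains some $w^2u_i$, and $t_0w^2u_i\in W\setminus\{t_0g\}$.

*The set $H$ is not contained in $t_0X$.* There are three cases.

* If $y\in\{y_1,y_3\}=\{x_1,x_2\}$, then $W_3\subseteq H$. Its elements have $x_1$-degree at most $3$ and $x_2$-degree at most $7$.
* If $y=y_4=x_4$, then $W_1\subseteq H$. Its elements have $x_4$-degree at most $3$.
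* If $y=y_2$, then $X=X_4$ and $g=w^2u_1$. Since $p$ does not involve $y_2$, we have $t_0p\in H\setminus t_0X$.

*No element of $H\cap t_0X$ is adjacent to an element of $H\setminus t_0X$.* Suppose $f\in X$ and $f'\in H$ is adjacent to $t_0f$. Their least common multiple is $zt_0f$ for some variable $z$, and $z\ne y$ by the definition of $H$. The bottleneck property gives $zf\notin E$. By (7.1), it follows that $f'\notin C+\sum_{b\neq0}t_bD_b$. Hence $f'\in t_0G(D)$, and the bottleneck property gives $f'\in t_0X\cup\{t_0g\}$. Since $t_0g\notin H$, we conclude that $f'\in t_0X$.

Thus $H$ is disconnected, contradicting Step 2. ∎

Adjoining variables changes neither the linearity of a resolution nor the existence of an admissible order. This completes the proof of Theorem C.
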